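# A short proof of Clelland's classification of homogeneous Bäcklund transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clelland showed that every homogeneous Bäcklund transformation between hyperbolic Monge–Ampère systems is of one of fifteen types. Her proof takes Cartan's equivalence method through six cases and ends with a computer-assisted identification of Lie algebras. We give a short proof by hand. Apart from two elementary types, all the transformations satisfy one system of structure equations, containing two constants and a sign. Explicit substitutions turn this system into the equations of the geometric models.

## 1. Introduction

Everything is smooth and local. Products of forms are wedge products, $d$ applies only to the symbol or bracket following it, and pullback signs are omitted.

A *hyperbolic Monge–Ampère system* on a 5-manifold is an ideal generated by a contact form $\theta$ and two 2-forms. On $\ker\theta$ the 2-forms must span a pencil (a two-dimensional space) that contains $d\theta$ and has a basis of decomposable forms.

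A *Bäcklund transformation* between two such systems $(M_i,\mathcal I_i)$ is a 6-dimensional submanifold $\mathcal B\subset M_1\times M_2$ with two properties:

- The projections $\pi_i:\mathcal B\to M_i$ are submersions.
- On $D=\ker\theta_1\cap\ker\theta_2\subset T\mathcal B$, the two pencils pull back to the same space, and $d\theta_1|_D,\ d\theta_2|_D$ is a basis of it.

It is *homogeneous* if the local symmetries of $(\mathcal B,\mathcal I_1,\mathcal I_2)$ act transitively.

**Theorem 1** (Clelland [1]). *A homogeneous Bäcklund transformation is locally contact equivalent to one of the following, numbered as in [1].*

**Type 1.** *A transformation between two copies of the wave equation $u_{xy}=0$.*

**Type 2.** *A holonomic transformation of the following form. A 4-manifold $N$ has two coordinate systems $(x_i,y_i,P_i,Q_i)$ whose forms $\varpi_i=dx_i\,dP_i+dy_i\,dQ_i$ span a hyperbolic pencil. The ideal $\mathcal I_i$ on $M_i=N\times\mathbb R$ is generated by $du_i-P_i\,dx_i-Q_i\,dy_i$, $\varpi_1$, $\varpi_2$, and $\mathcal B=M_1\times_NM_2$.*

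**Type 3.** *The classical transformation*
$$u_x-v_x=\sqrt2\,e^{(u+v)/2},\qquad u_y+v_y=\sqrt2\,e^{(u-v)/2}$$
*between Liouville's equation $u_{xy}=e^u$ and the wave equation $v_{xy}=0$.*

**Types 4–14.** *A transformation between surfaces of constant Gauss curvature $K$ or constant mean curvature $H$ in a space form of curvature $0$ or $\pm1$, as in this table.*

| Type | Space | Surfaces | Curvature |
|---|---|---|---|
| 4 | $\mathbb E^3$ | | $K<0$ |
| 5 | $S^3$ | | $0<K<1$ |
| 6 | $\mathbb H^3$ | | $K<-1$ |
| 7 | $\mathbb E^{2,1}$ | spacelike | $K>0$ |
| 8 | $\mathbb E^{2,1}$ | timelike | $K>0$; equivalently $H\ne0$ |
| 9 | $\mathbb E^{2,1}$ | timelike | $H=0$ |
| 10 | $S^{2,1}$ | spacelike | $K>1$ |
| 11 | $S^{2,1}$ | timelike | $K>1$; equivalently $H\in\mathbb R$ |
| 12 | $\mathbb H^{2,1}$ | spacelike | $K>-1$, $K\ne0$ |
| 13 | $\mathbb H^{2,1}$ | timelike | $K>-1$, $K\neq0$; equivalently $H^2>1$ |
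| 14 | $\mathbb H^{2,1}$ | timelike | $H^2\le1$ |

**Type 15.** *A transformation between the integral surfaces of invariant systems on a 5-dimensional quotient of $SO^*(4)$.*

### Previous work

The only proof I know is Clelland's. It treats six cases separately, reducing a $G$-structure and eliminating dozens of torsion coefficients. Types 4–15 are then identified with the algorithm of [5] and Maple, region by region in the parameter space. The resulting changes of basis are omitted there because of their complexity. Later work of Clelland–Ivey [2] and Hu [3, 4] uses her structure equations or quotes her classification.

Our starting point is hers. The splitting in §2.1 comes from [1, §2]. Our $\kappa$ is her $A_1A_2$, our forms $\alpha,\beta$ encode her vectors $[C_1\ C_2],[C_3\ C_4]$, and $\lambda,\mu$ encode $[B_1\ B_2],[B_3\ B_4]$. We rederive what we need.

### What is new

The proof is new, and it is simpler in three ways.

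1. We differentiate two invariantly defined 2-forms instead of an adapted coframe. Only one scale factor remains to be chosen, so there is no sequence of frame reductions.
2. One normal form (Proposition 6) replaces the three hardest cases, 3B, 3C and 3D, of [1].
3. Three explicit substitutions replace the computer calculation. The whole table comes from the two formulas (15) and (17).

The first part of the argument also gives the following statement, which does not assume homogeneity and which I have not seen elsewhere.

**Theorem 2.** *If the invariant $\kappa$ of a Bäcklund transformation is a constant other than $-1$, then on a dense open set the transformation is locally of type 1 or 2.*

We use the theorems of Frobenius and Darboux, the Poincaré lemma, and the structure equations of space forms. We also use the Lie–Cartan theorem: two coframes satisfying the same structure equations with constant coefficients are locally related by a diffeomorphism.

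## 2. Transformations with constant $\kappa$

### 2.1. The splitting

Let $Z_2$ span $\ker d\pi_1$ and let $Z_1$ span $\ker d\pi_2$. These vectors are independent. We claim that $\theta_i(Z_i)\ne0$.

Suppose, say, that $\theta_2(Z_2)=0$. Then $Z_2$ lies in $D$ and in the kernel of every form of the pencil. Since $\theta_2$ is contact and $d\pi_2(Z_2)\neq0$, the space $d\pi_2(D)$ is not the whole contact plane. Hence $\dim D=4$ and $Z_1\in D$. The pencil then lives on the plane $D/\langle Z_1,Z_2\rangle$, which cannot carry two independent 2-forms. This proves the claim.

Thus $T\mathcal B=\langle Z_1,Z_2\rangle\oplus D$, and $D$ maps isomorphically onto both contact planes. The kernels of the two decomposable forms split $D$ into planes $U\oplus V$, so
$$T^*\mathcal B=\langle\theta_1,\theta_2\rangle\oplus U^*\oplus V^*.$$
Let $\Omega$ span $\Lambda^2U^*$ and let $\Psi$ span $\Lambda^2V^*$. Then $\theta_i,\Omega,\Psi$ generate the pullback of $\mathcal I_i$. Scale these forms on $\mathcal B$ so that
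$$d\theta_1\equiv\Theta_1:=\Omega+\Psi\pmod{\theta_1},\qquad d\theta_2\equiv\Theta_2:=\Omega+\kappa\Psi\pmod{\theta_2}.$$
This defines a function $\kappa\neq0,1$. The only remaining choices are the order of $U,V$ and a *rescaling*, which multiplies $\theta_1,\theta_2,\Omega,\Psi$ by a common function.

The fibres of $\pi_i$ are the null curves of $\theta_i(d\theta_i)^2$. In particular, if $\theta_i=du-P\,dx-Q\,dy$ on $\mathcal B$, then $x,y,u,P,Q$ are coordinates on $M_i$.

Define $\xi,\eta$ by
$$\theta_1=\xi+\eta,\qquad\theta_2=\xi+\kappa\eta.$$
On $D$ we have $d\xi=\Omega$ and $d\eta=\Psi$. Therefore
$$d(\xi\eta)\equiv\eta\Omega-\xi\Psi\pmod{\xi\eta}.\tag{1}$$
Every 2-form is the sum of a multiple of $\xi\eta$, a *mixed part* in $\langle\xi,\eta\rangle\wedge D^*$, and its restriction to $D$.

### 2.2. Structure equations

For the rest of §2 we assume only that $\kappa$ is constant.

**Lemma 3.** *There are unique 1-forms $\phi$, $\ \alpha,\lambda\in U^*$ and $\beta,\mu\in V^*$ such that*
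$$d\Omega=\phi\Omega-\alpha\Psi-\xi\eta\lambda,\qquad d\Psi=\phi\Psi-\beta\Omega-\eta\xi\mu.\tag{2}$$
*With $\gamma_1=\phi-\alpha-\beta$ and $\gamma_2=\phi-\alpha/\kappa-\kappa\beta$, we have*
$$d\theta_i=\gamma_i\theta_i+\Theta_i,\qquad d\gamma_1\,\theta_1=\xi\eta(\lambda-\mu),\qquad d\gamma_2\,\theta_2=\xi\eta(\lambda-\kappa\mu).\tag{3}$$

*Proof.* Modulo $\theta_1$, the form $\Omega$ is proportional to a form on $M_1$. So $\iota_{Z_2}d\Omega=\mathcal L_{Z_2}\Omega$ is a multiple of $\Omega$ modulo $\theta_1$. The same holds for $Z_1$ modulo $\theta_2$. Hence the terms of $d\Omega$ with exactly one factor from $\langle\xi,\eta\rangle$ are divisible by $\Omega$. Also, every term of $d\Omega$ has a factor in $U^*$.

Arguing likewise for $\Psi$, we obtain (2) with possibly different forms $\phi,\phi'$ in the two equations. These are determined modulo $U^*$ and $V^*$ respectively, so there is a unique choice for which they agree on $D$.

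Write $d\theta_i=\tilde\gamma_i\theta_i+\Theta_i$. Differentiation gives $d\Theta_i\equiv\tilde\gamma_i\Theta_i\pmod{\theta_i}$. For $i=1$, contract with $Z_2$ and restrict to $D$:
$$\phi(Z_2)\Omega+\phi'(Z_2)\Psi=\tilde\gamma_1(Z_2)(\Omega+\Psi).$$
So $\phi$ and $\phi'$ agree on $Z_2$. Since $\kappa$ is constant, the case $i=2$ shows that they agree on $Z_1$. Thus $\phi=\phi'$.

Now (2) gives
$$d\Theta_1=\gamma_1\Theta_1-\xi\eta(\lambda-\mu),\qquad d\Theta_2=\gamma_2\Theta_2-\xi\eta(\lambda-\kappa\mu).$$
As $\Theta_i$ has rank four modulo $\theta_i$, it follows that $\tilde\gamma_i\equiv\gamma_i\pmod{\theta_i}$. The last two equations in (3) express $d^2\theta_i=0$. ∎

Define functions $p,q$ by
$$\alpha\lambda=p\Omega,\qquad\beta\mu=q\Psi.\tag{4}$$
Rescaling by $k$ fixes $\alpha,\beta$, divides $\lambda,\mu$ by $k$, and adds $dk/k$ to $\phi$. Exchanging $U$ and $V$, and dividing $\theta_2$ by $\kappa$, gives the *mirror symmetry*
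$$(\xi,\Omega,\alpha,\lambda,p,\kappa)\longleftrightarrow(\eta,\Psi,\beta,\mu,q,1/\kappa).$$

**Lemma 4.** *There are a 2-form $G\in U^*\wedge V^*$ and a function $f$ such that*
$$d\alpha=\xi(\lambda-p\eta)+\kappa G,\qquad d\beta=\eta(\mu-q\xi)+G,\qquad d\phi=(1+\kappa)G+f\xi\eta.\tag{5}$$
*If $(1+\kappa)G=0$, a rescaling makes $\phi=0$.*

*Proof.* Differentiating $\alpha\Omega=0$ and $\beta\Psi=0$ gives
$$d\alpha\,\Omega=-p\,\xi\eta\Omega,\qquad d\beta\,\Psi=-q\,\eta\xi\Psi.\tag{6}$$
Differentiating (2) and using (1) gives
$$d\phi\,\Omega\equiv(d\alpha-\xi\lambda)\Psi,\qquad d\phi\,\Psi\equiv(d\beta-\eta\mu)\Omega\pmod{\xi\eta}.$$
A mixed form times $\Omega$ can equal a mixed form times $\Psi$ only if both products are zero. Together with (6), this shows that the mixed parts of $d\phi$, $d\alpha-\xi\lambda$ and $d\beta-\eta\mu$ are annihilated by both $\Omega$ and $\Psi$. So they vanish. Equations (6) also give the coefficients of $\xi\eta$ in $d\alpha$ and $d\beta$.

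By (3), both $d\gamma_i$ vanish on $D$. So on $D$,
$$d\phi=d\alpha+d\beta=d\alpha/\kappa+\kappa\,d\beta.$$
Since $\kappa\ne1$, this proves (5) with $G=d\beta|_D$. By (6), $G\Omega=G\Psi=0$, so $G\in U^*\wedge V^*$.

If $(1+\kappa)G=0$, then $f\xi\eta$ is closed, and (1) forces $f=0$. Then $\phi$ is closed and can be removed by rescaling. ∎

### 2.3. Types 1 and 2

**Proposition 5.**

(i) *If $\alpha$ or $\beta$ vanishes identically, then $\mathcal B$ is of type 1.*

(ii) *If $\lambda$ and $\mu$ vanish identically, then $\mathcal B$ is of type 2.*

(iii) *If $\kappa\ne-1$, then $\alpha\mu=\beta\lambda=0$.*

*Proof.* (i) Say $\alpha=0$. Then (5) gives $\lambda=0$ and $G=0$, so we may take $\phi=0$. Now $d\Omega=0$, and
$$d\theta_1=\Omega+(\Psi+\theta_1\beta),\qquad d\theta_2=\Omega+\kappa(\Psi+\theta_2\beta).$$
In each equation the two summands are closed and decomposable. By Darboux's theorem they are $dx\,dP$ and $dy\,dQ$, and then $\theta_i=du-P\,dx-Q\,dy$. These three forms generate $\mathcal I_i$, which is therefore the system of $u_{xy}=0$.

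(ii) By (3), $d\gamma_i=\tau_i\theta_i$ for some 1-form $\tau_i$. Differentiation gives $\tau_i\Theta_i\equiv0\pmod{\theta_i}$. Hence $\tau_i\equiv0\pmod{\theta_i}$, and $d\gamma_i=0$. After scaling $\theta_1$ and $\theta_2$ separately, each $d\theta_i$ is therefore a multiple of $\Theta_i$.

These two closed forms have the same kernel $\langle Z_1,Z_2\rangle$. So the kernel is integrable, and they descend to symplectic forms $\varpi_i$ on its leaf space $N$. Darboux coordinates for $\varpi_i$ give $\theta_i=du_i-P_i\,dx_i-Q_i\,dy_i$. This is type 2.

(iii) By (5), the closed form $d\beta-d\phi/(1+\kappa)$ equals $\eta(\mu+h\xi)$ for some function $h$. By (3), $d\eta\equiv(\alpha/\kappa-\beta)\xi+\Psi\pmod\eta$. Hence
$$\big((\alpha/\kappa-\beta)\xi+\Psi\big)(\mu+h\xi)\equiv0\pmod\eta.$$
The only term involving $U^*$ is $\alpha\xi\mu/\kappa$, so $\alpha\mu=0$. Mirror symmetry gives $\beta\lambda=0$. ∎

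*Proof of Theorem 2.* On the open set where $\alpha$ and $\beta$ are both nonzero, (iii) gives $\lambda=\mu=0$, so (ii) applies. On the interiors of $\{\alpha=0\}$ and $\{\beta=0\}$, (i) applies. The union of these three open sets is dense. ∎

## 3. The normal form

From now on $\mathcal B$ is homogeneous, and we work on a small connected open set.

A symmetry either preserves $U$ and $V$ or exchanges them. Those that preserve them therefore have at most two orbits, so any continuous function invariant under them is constant. In particular, $\kappa$ is constant.

In each pair $(\alpha,\beta)$, $(\lambda,\mu)$, $(p,q)$, the number of nonzero members is the same at every point. Since being nonzero is an open condition, each of these six objects vanishes everywhere or nowhere.

**Proposition 6.** *Suppose $\mathcal B$ is not of type 1 or 2. Then $\kappa=-1$ and $\alpha,\beta,\lambda,\mu$ are nonzero. After a rescaling, $p$ and $q$ are constant and, for some $\varepsilon=\pm1$,*
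$$\begin{aligned}
d\xi&=\eta(\alpha+\beta)+\Omega,& d\eta&=\xi(\alpha+\beta)+\Psi,\\
d\alpha&=\xi(\lambda-p\eta)+\varepsilon\lambda\mu,& d\beta&=\eta(\mu-q\xi)+\varepsilon\mu\lambda,\\
d\lambda&=\alpha\mu+p\Psi+\varepsilon\xi\alpha,\qquad& d\mu&=\beta\lambda+q\Omega+\varepsilon\eta\beta.
\end{aligned}\tag{7}$$

*Proof.* By Proposition 5, $\alpha$ and $\beta$ are nonzero, $\lambda$ and $\mu$ are not both zero, and $\kappa=-1$. Rescale so that $\phi=0$. Then (3) gives the first row of (7), and (1) becomes an equality.

**Step 1: the derivatives of $\lambda$ and $\mu$.** By (5), the form $d(\alpha+\beta)$ equals $\xi\lambda+\eta\mu+(q-p)\xi\eta$. Differentiating gives
$$\xi\,(d\lambda-\alpha\mu-p\Psi)+\eta\,(d\mu-\beta\lambda-q\Omega)=\xi\eta\,d(q-p).$$
So both brackets vanish on $D$. Differentiating $\lambda\Omega=0$ gives $d\lambda\,\Omega=p\Omega\Psi$, so $\Omega$ annihilates the first bracket. Likewise $\Psi$ annihilates the second. Therefore
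$$d\lambda=\alpha\mu+p\Psi+\xi\lambda_1+\eta\lambda_2,\qquad d\mu=\beta\lambda+q\Omega+\eta\mu_1+\xi\mu_2,\tag{8}$$
where $\lambda_i\in U^*$, $\mu_i\in V^*$, and
$$\lambda_2-\mu_2=d(q-p)|_D.\tag{9}$$
By (8), if one of $\lambda,\mu$ vanishes identically, so does the other. Hence both are nonzero.

**Step 2: relative invariants are constant.** A symmetry preserving $U$ and $V$ acts as a rescaling by some $k$, and $k$ is constant because $\phi=0$. Say that a function has *weight* $n$ if every such symmetry multiplies it by $k^{-n}$. For example, $p$ and $q$ have weight 2.

Put $s=|p|^{1/2}$ if $p\neq0$. If $p=0$, then $\lambda$ is a multiple of $\alpha$, and we put $s=|\lambda/\alpha|$. If $F$ has weight $n$, then $|F|/s^n$ is invariant, so $F$ is a constant multiple of $s^n$. Thus
$$dF=nF\sigma,\qquad\text{where }\sigma=ds/s.$$
We show that the closed invariant form $\sigma$ is zero.

Write $\sigma=a\xi+b\eta+\sigma_U+\sigma_V$, and define $h$ by $\alpha\sigma_U=h\Omega$. The functions $a,b,h$ have weight 1. From (2), (5) and the first row of (7),
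$$d(\eta\alpha\Psi)=\xi\eta\lambda\Psi,\qquad d(\xi\eta\alpha\Psi)=0,\qquad d(\eta\Omega\Psi)=0.$$
Consider the 5-form
$$\Xi=\eta\alpha\Psi\sigma=a\,\xi\eta\alpha\Psi+h\,\eta\Omega\Psi.$$
The second expression gives $d\Xi=\sigma\Xi=0$. The first gives $d\Xi=\xi\eta\lambda\Psi\sigma_U$. Hence $\sigma_U=a'\lambda$, and by mirror symmetry $\sigma_V=b'\mu$.

The functions $a',b'$ have weight $-1$, so on $D$ we have $da'\,\lambda+db'\,\mu=-\sigma\sigma=0$. Restricting $d\sigma=0$ to $D$ therefore gives
$$a\Omega+b\Psi+a'(\alpha\mu+p\Psi)+b'(\beta\lambda+q\Omega)=0.$$
If $(p,q)\ne(0,0)$, the forms $\Omega,\Psi,\alpha\mu,\beta\lambda$ are independent, so $\sigma=0$. If $p=q=0$, then $a=b=0$, and $\sigma$ is a combination of $\alpha$ and $\beta$ with invariant, hence constant, coefficients. The mixed parts $\xi\lambda,\eta\mu$ of $d\alpha,d\beta$ are independent, so again $\sigma=0$.

Thus every function that has a weight is constant. In particular $p,q$ are constant, and (9) gives $\lambda_2=\mu_2=0$.

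**Step 3: the remaining terms.** Differentiate (4) and restrict to $D$. This gives $G\lambda=G\mu=0$, so $G=-g\lambda\mu$. The function $g$ has weight $-2$ and is therefore constant. From (8),
$$d(\xi\lambda-p\,\xi\eta)=-\xi\alpha\mu-\eta\lambda\beta,\qquad d(\lambda\mu)=\xi\lambda_1\mu+\eta\lambda\mu_1.$$
So $d^2\alpha=0$ reads
$$\xi(g\lambda_1-\alpha)\mu+\eta\lambda(g\mu_1-\beta)=0.$$
Hence $g\lambda_1=\alpha$ and $g\mu_1=\beta$. In particular $g\neq0$, and a constant rescaling makes $g=\varepsilon=\pm1$. This is (7). ∎

We record two consequences of (7).

**The case $q=0$.** Here $\mu=m\beta$, where $m$ has weight 1 and so is constant. The mixed part of $d\mu=m\,d\beta$ gives $\varepsilon=m^2$. After rescaling by $-1$ if necessary,
$$q=0\quad\Longrightarrow\quad\varepsilon=1,\quad\mu=\beta.\tag{10}$$
Similarly, $p=0$ implies $\lambda=\pm\alpha$.

**The flip.** Changing the signs of $\xi,\alpha,\beta,\mu,\Omega$ preserves (4), (7) and (10), with the same $p,q,\varepsilon$. It sends $(\theta_1,\theta_2)$ to $(-\theta_2,-\theta_1)$, so it exchanges the roles of $M_1$ and $M_2$.

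## 4. The models

### 4.1. Liouville's equation: $p=q=0$

Using the flip, we may assume $\lambda=\alpha$ as well as $\mu=\beta$. Then
$$d\alpha=(\xi-\beta)\alpha,\qquad d\beta=(\eta-\alpha)\beta.$$
By the Frobenius theorem, $\alpha=-e^a\,dx/\sqrt2$ and $\beta=-e^b\,dy/\sqrt2$ for some functions $a,b,x,y$. The two equations become
$$\xi\equiv da+\beta\pmod{dx},\qquad\eta\equiv db+\alpha\pmod{dy}.$$
Put $u=a+b$ and $v=a-b$. Then $\theta_1=du-P_1\,dx-Q_1\,dy$ and $\theta_2=dv-P_2\,dx-Q_2\,dy$, where
$$P_1-P_2=\sqrt2\,e^{(u+v)/2},\qquad Q_1+Q_2=\sqrt2\,e^{(u-v)/2}.$$
The two contact forms on $\mathcal B$ determine the pencil, and hence both ideals. So $\mathcal B$ is of type 3.

### 4.2. Setting up the remaining cases

By mirror symmetry we may now assume $p\ne0$, with (10) in force. We will identify $(M_1,\mathcal I_1)$ with a model that depends only on $p,q,\varepsilon$. The flip then identifies $(M_2,\mathcal I_2)$ with the same model.

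Write $\theta=\theta_1$. Then $\mathcal I_1$ is generated by $\theta,\Omega_1,\Psi_1$, where
$$\Omega_1=\Omega+\theta\alpha,\qquad\Psi_1=\Psi+\theta\beta,\qquad d\theta=\Omega_1+\Psi_1.$$
Put
$$t=\tfrac12(p+q-\varepsilon),\qquad\lambda'=\lambda-p\theta,\qquad\mu'=\mu-q\theta.$$
Define $\chi$ by either of the equivalent formulas
$$\chi-t\theta=\varepsilon\xi+\lambda'-\mu,\qquad-\chi-t\theta=\varepsilon\eta+\mu'-\lambda.$$
Note that $\chi(Z_2)=\varepsilon\xi(Z_2)\ne0$. Substitution in (7) gives
$$\varepsilon\,d\alpha=(\chi-t\theta)\lambda'+p\,\theta\mu',\qquad d\lambda'=(\chi-t\theta)\alpha-p\,\theta\beta.$$
The mirror equations also hold, with $-\chi$ in place of $\chi$.

Let $\mathbb A=\mathbb R[j]$ with $j^2=\varepsilon$ and $\bar j=-j$. These are the complex or split-complex numbers. Put
$$z=\lambda'+j\alpha,\qquad w=\mu'-j\beta.$$
The four real equations become
$$j\,dz=\chi z+\theta(pw-tz),\qquad j\,dw=\chi w+\theta(tw-qz),\tag{11}$$
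and (4) becomes
$$z\bar z=2jp\,\Omega_1,\qquad w\bar w=-2jq\,\Psi_1.\tag{12}$$

We now write the frame bundle of a 3-dimensional space form of curvature $c$ in the same notation. Take orthogonal frames $e_1,e_2,e_3$ with squared lengths $1,-\varepsilon,\delta$, and regard $e_3$ as the normal to a surface. There are three cases:

- $(\varepsilon,\delta)=(-1,1)$: surfaces in a Riemannian space;
- $(\varepsilon,\delta)=(-1,-1)$: spacelike surfaces in a Lorentzian space;
- $(\varepsilon,\delta)=(1,1)$: timelike surfaces in a Lorentzian space.

In terms of the usual dual and connection forms, put
$$\zeta=\omega^1+j\omega^2,\qquad\nu=\omega^1_3+j\omega^2_3,\qquad\vartheta=\omega^3,\qquad\rho=-\omega^2_1.$$
The structure equations of the space form include
$$d\zeta=j\rho\zeta+\vartheta\nu,\qquad d\nu=j\rho\nu-c\delta\,\vartheta\zeta,\qquad d\vartheta=\delta\operatorname{Re}(\nu\bar\zeta).\tag{13}$$

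Along a surface, $\vartheta=0$ and $\omega^a_3=\sum_bS^a_b\,\omega^b$. Its curvatures are $K=c+\delta\det S$ and $H=\frac12\operatorname{tr}S$. Moreover $\nu\bar\nu=(\det S)\,\zeta\bar\zeta$ and $\nu\bar\zeta=H\zeta\bar\zeta$. So the Monge–Ampère systems for constant $K$ and for constant $H$, on the space of contact elements, are generated by $\vartheta$, $d\vartheta$ and the components of
$$\nu\bar\nu-\delta(K-c)\,\zeta\bar\zeta\qquad\text{or}\qquad(\nu-H\zeta)\bar\zeta,\tag{14}$$
respectively.

**Lemma 7.** *On $\mathcal B$, let $\rho=\varepsilon\chi$ and let $\vartheta$ be a nonzero multiple of $\theta$. Suppose the $\mathbb A$-valued 1-forms $\zeta,\nu$ vanish on $Z_2$ and satisfy (13). Then a local diffeomorphism identifies $\mathcal B$ and these forms with the frame bundle and its forms. It identifies $M_1$ with the space of contact elements.*

*Proof.* Since $\vartheta(d\vartheta)^2\neq0$, the form $\vartheta$ and the four components of $\zeta,\nu$ are independent. Since $\rho(Z_2)\ne0$, adding $\rho$ gives a coframe. Differentiating (13) yields
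$$j\,d\rho\,\zeta=-d\vartheta\,\nu,\qquad j\,d\rho\,\nu=c\delta\,d\vartheta\,\zeta.$$
A 2-form is determined by its products with four independent 1-forms. So $d\rho$ has the same constant-coefficient expression as on the frame bundle, and the Lie–Cartan theorem applies. On both sides, the 5-manifold is the space of null curves of $\vartheta(d\vartheta)^2$. ∎

When $c\neq0$, a homothety makes $c=\pm1$ and divides $K$ and $H^2$ by $|c|$.

### 4.3. Constant Gauss curvature: $pq>0$

Choose $n=\pm\sqrt{pq}$ with $t+n\ne0$, and put $W=(p/n)w$. Equations (11) and (12) become
$$j\,dz=\chi z+\theta(nW-tz),\qquad j\,dW=\chi W+\theta(tW-nz),$$
$$z\bar z=2jp\,\Omega_1,\qquad W\bar W=-2jp\,\Psi_1.$$
Choose $\delta=\pm1$ and a constant $k\in\mathbb A$ with $k\bar k=-\delta(t+n)/(2p)$. If $\varepsilon=-1$, this determines $\delta$. If $\varepsilon=1$, then $k\bar k$ can have either sign, and we take $\delta=1$. Set
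$$\vartheta=(t+n)\theta,\qquad\zeta=k(z+W),\qquad\nu=kj^{-1}(W-z).$$

Adding and subtracting the equations for $dz$ and $dW$ gives
$$d\zeta=j\rho\zeta+\vartheta\nu,\qquad d\nu=j\rho\nu+\varepsilon(t-n)\theta\zeta.$$
Since $W\bar z-z\bar W$ is real,
$$\operatorname{Re}(\nu\bar\zeta)=k\bar k\,j^{-1}(W\bar W-z\bar z)=-2p\,k\bar k\,d\theta=\delta\,d\vartheta.$$
Thus (13) holds with $c=\varepsilon\delta(n-t)/(n+t)$. Also,
$$\nu\bar\nu-\varepsilon\zeta\bar\zeta=-2\varepsilon k\bar k\,(z\bar z+W\bar W)$$
is a nonzero multiple of $j(\Omega_1-\Psi_1)$. By Lemma 7 and (14), $\mathcal I_1$ is the system for surfaces of constant Gauss curvature
$$K=c+\varepsilon\delta=\frac{2\varepsilon\delta\,n}{n+t}\ne0.\tag{15}$$

If $\varepsilon\delta=1$, the space is Lorentzian, $K>c$ and $K\neq0$. These are the Gauss curvature conditions of types 7, 8 and 10–13.

If $\varepsilon\delta=-1$, the space is Riemannian and $K<c$. For $c\le0$ this gives types 4 and 6. For $c>0$ we have $|t|>|n|$, so both signs of $n$ are allowed, and they give the same $\delta$ and the same sign of $c$. Choosing $nt<0$ gives $0<K<c$, which is type 5.

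### 4.4. Constant mean curvature: $\varepsilon=1$

Identify $\mathbb A$ with $\mathbb R\times\mathbb R$, with $j=(1,-1)$. Conjugation exchanges the components, and the real part is their mean. Write $z=(z_+,z_-)$ and $w=(w_+,w_-)$.

Put $X=z_-/p$. By (11) and (12),
$$z_+X=2\Omega_1,\qquad dX=-\chi X+\theta(tX-w_-).$$
We also need a 1-form $Y$ with
$$w_+=qY,\qquad w_-Y=2\Psi_1,\qquad dY=\chi Y+\theta(tY-z_+).\tag{16}$$
If $q\ne0$, take $Y=w_+/q$.

Suppose $q=0$. By (10), $w_+=0$ and $w_-=2\beta$. Choose any $Y$ with $\beta Y=\Psi_1$; necessarily $Y(Z_2)=0$. Put
$$\tau=\chi+t\theta=\lambda-\eta-\beta,\qquad E=dY-\tau Y+\theta z_+.$$
We must make $E$ vanish by adding a multiple of $\beta$ to $Y$. From (7) and (11),
$$d\beta=-\tau\beta,\qquad d\tau=z_+\beta+(p-1)\beta Y,\qquad d\Omega_1=z_+\theta\beta.$$
It follows that
$$\beta E=-d(\Omega_1+\Psi_1)=0,\qquad dE-\tau E=-(d\tau+\beta z_+)Y=0.$$
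By the Frobenius theorem, $\beta=b\,dy$. Then $db+b\tau$ is a multiple of $\beta$, so $bE$ is closed and divisible by $dy$. The Poincaré lemma on the level sets of $y$ gives $bE=dh\,dy$ for some function $h$. Replacing $Y$ by $Y-(h/b)\,dy$ makes $E=0$. This proves (16).

For every $q$, now set
$$\vartheta=\theta,\qquad\zeta=(Y,-X),\qquad\nu=(tY-z_+,\ w_--tX).$$
Equations (11), (16) and those for $X$ give
$$d\zeta=j\chi\zeta+\theta\nu,\qquad d\nu=j\chi\nu+(t^2-pq)\theta\zeta,\qquad(\nu-t\zeta)\bar\zeta=(2\Omega_1,2\Psi_1).$$
The real part of the last identity is $\operatorname{Re}(\nu\bar\zeta)=d\theta$. So (13) holds with $\delta=1$ and $c=pq-t^2$. By Lemma 7 and (14), $\mathcal I_1$ is the system for timelike surfaces of constant mean curvature $H=t$, and
$$H^2+c=pq.\tag{17}$$

If $pq\le0$, then either $c=H=0$, or $c<0$ and $H^2\le|c|$. These are types 9 and 14.

If $pq>0$, then $c=n^2-t^2$ has the same sign as the ambient curvature in §4.3. So the same transformation has both a Gauss curvature description and a mean curvature description in the same space form. The inequality $H^2+c>0$ gives the mean curvature conditions of types 8, 11 and 13.

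### 4.5. The group $SO^*(4)$: $\varepsilon=-1$, $pq<0$

Here $j=i$. Put $n=\sqrt{-pq}$ and $W=(p/n)w$. Equations (11) and (12) give
$$i\,d\begin{pmatrix}z\\W\end{pmatrix}=\chi\begin{pmatrix}z\\W\end{pmatrix}+\theta\begin{pmatrix}-t&n\\n&t\end{pmatrix}\begin{pmatrix}z\\W\end{pmatrix},\qquad z\bar z+W\bar W=2ip\,d\theta.$$
The matrix is symmetric, with eigenvalues $\pm m$, where $m=\sqrt{t^2+n^2}>0$. Diagonalize it by a real rotation $(z,W)\mapsto(z_1,z_2)$. With $\chi_1=\chi+m\theta$ and $\chi_2=\chi-m\theta$, we obtain
$$i\,dz_a=\chi_az_a\quad(a=1,2),\qquad d\chi_1-d\chi_2=\frac m{ip}\,(z_1\bar z_1+z_2\bar z_2).$$
As in Lemma 7, the $\chi_a$ and the components of the $z_a$ form a coframe. Differentiating the first equation gives $d\chi_a\,z_a=0$, so the real form $d\chi_a$ is a multiple of $iz_a\bar z_a$. Therefore
$$d\chi_1=\frac m{ip}\,z_1\bar z_1,\qquad d\chi_2=-\frac m{ip}\,z_2\bar z_2.$$

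These are the structure equations of the frame bundles of two Riemannian surfaces, of constant curvatures $2m/p$ and $-2m/p$. So $\mathcal B$ is locally a Lie group with Lie algebra $\mathfrak{so}(3)\oplus\mathfrak{so}(2,1)$, which is $\mathfrak{so}^*(4)$ [6, Ch. X].

The forms $\theta_1,\theta_2,\Omega,\Psi$ have constant coefficients in this coframe, so they are left-invariant. The fibres of $\pi_1$ are the cosets of the diagonal circle, given by $z_1=z_2=0$ and $\chi_1=\chi_2$. Hence $\mathcal I_1$ is an invariant system on the 5-dimensional quotient of $SO^*(4)$ by this circle. This is type 15.

### 4.6. End of the proof

By Proposition 6, a homogeneous transformation that is not of type 1 or 2 satisfies (7). If $p=q=0$, §4.1 applies. Otherwise we may take $p\neq0$. If $\varepsilon=1$, then §4.4 applies, together with §4.3 when $pq>0$. If $\varepsilon=-1$, then $q\ne0$ by (10), and §4.3 or §4.5 applies according to the sign of $pq$. This proves Theorem 1. ∎

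## References

[1] J. N. Clelland, *Homogeneous Bäcklund transformations of hyperbolic Monge–Ampère systems*, Asian J. Math. 6 (2002), 433–480; arXiv:math/0111208.

[2] J. N. Clelland and T. A. Ivey, *Geometric characterization and classification of Bäcklund transformations of sine-Gordon type*, arXiv:1311.4016.

[3] Y. Hu, *Geometry of Bäcklund transformations I: Generality*, arXiv:1902.04658.

[4] Y. Hu, *Geometry of Bäcklund transformations II: Monge–Ampère invariants*, arXiv:1904.02827.

[5] D. Rand, P. Winternitz and H. Zassenhaus, *On the identification of a Lie algebra given by its structure constants. I*, Linear Algebra Appl. 109 (1988), 197–246.

[6] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.
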